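\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator\ind{ind}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\lk{lk}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\blambda{{\bar\lambda}}
\newcommand{\step}[1]{\vspace{.1in}\noindent{\em Step #1\/}}
\newcommand{\topic}[1]{\vspace{.1in}\noindent{\bf #1}}

\begin{document}
\title{A direct count of the ECH differential for toric contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
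Choi described the embedded contact homology differential of a toric contact form on $[0,1]\times T^2$ in terms of lattice regions. We give a simpler proof of this theorem. Each region in the formula carries exactly one holomorphic sphere, which we find by drawing a surface, making it holomorphic, and sliding it off to infinity. The proof needs no classification of explicit curves, no deformation of the moment map, and no induction on regions.
\end{abstract}

\tableofcontents

\section{Introduction}

Embedded contact homology (ECH) assigns to a contact 3-manifold a chain complex whose differential counts holomorphic curves. For toric contact forms this complex has a combinatorial description, which is useful for symplectic embedding problems \cite{beyond}. We prove that description by counting the curves directly.

Hutchings and Sullivan discovered the ``rounding corners'' rule for a Dehn twist \cite{pfh} and for $T^3$ \cite{t3}. Choi \cite{choi} extended it to general toric contact forms, and the method was adapted to twist maps in \cite{chs}. Yao \cite{yao,yao2} supplied Morse-Bott foundations for such computations. In \cite{choi} the non-zero coefficients are found indirectly. One shows that the mod 2 count survives deformations of the contact form, deforms the smallest cases to cylinders in $S^3$ and to spheres classified by Taubes \cite{taubes}, and reaches the other cases by an induction based on $\partial^2=0$.

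Let $Y=[0,1]\times T^2$, with coordinates $(x,t_1,t_2)$. An \emph{orbital moment map} is a smooth $a:[0,1]\to\bR^2$ with $a\times a'>0$. It defines a contact form $\blambda=a_1dt_1+a_2dt_2$ with Reeb field $\bar R=(a_2',-a_1')/(a\times a')$. Call $x$ \emph{rational} if $v(x)=\cA(x)\bar R(x)$ is a primitive lattice vector for some $\cA(x)>0$. The torus at $x$ is then filled by orbits of class $v(x)$ and action $\cA(x)$. Put
\[ \kappa:=\bar R\times\bar R'=(a'\times a'')/(a\times a')^2 .\]
We take $a$ \emph{generic}: $0$ and $1$ are not rational, and each rational $x$ is either \emph{convex} ($\kappa>0$) or \emph{concave} ($\kappa<0$). Fix an action bound $L$. A small perturbation $\lambda$ of $\blambda$ replaces each torus of action less than $L$ by an elliptic orbit $e_x$ and a hyperbolic orbit $h_x$. We use Choi's perturbation, with a generic admissible $J$ close to the standard one; both are specified in \S\ref{section:mb}.

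\begin{thm}[{\cite[Theorem 1.1]{choi}}]\label{thm:main}
Let $\alpha$ and $\beta$ be homologous admissible orbit sets of $\lambda$ with action less than $L$. Then $\langle\partial\alpha,\beta\rangle=1\in\bZ/2$ if and only if $\cR_{\alpha,\beta}$ is a concatenation $\cT_1\cR'\cT_2$ in which $\cT_1,\cT_2$ are trivial and $\cR'$ is non-local, indecomposable, $a$-positive, minimally positive and almost minimally decorated.
\end{thm}

We also find that in this case $\cM_1(\alpha,\beta)/\bR$ is a single point. The proof has two halves, both organized around the \emph{loose} ends defined below.
\begin{enumerate}[(a)]
\item A nontrivial curve has a loose end at each extreme value of $x$, and a curve of Fredholm index one has at most three loose ends. So such a curve can degenerate in very few ways as the perturbation is turned off. An area identity excludes the unwanted ones.
\item For any $\cR'$ as in the theorem, we draw a surface transverse to the Reeb flow and make it holomorphic by changing the almost complex structure on a compact set. Its deformations cannot form a compact family, so a curve for the original structure appears at infinity. Positivity of intersections shows that this curve is unique.
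\end{enumerate}
Part (b) treats all regions at once, and replaces the deformation argument, the base cases and the induction. Like \cite{choi}, we quote the basic properties of ECH and the Morse-Bott compactness and gluing theorems. The other quoted results are general facts about punctured curves, recalled in \S\ref{section:prelim}.

Here are the definitions of \cite{choi}, phrased for regions that come from orbit sets.

\begin{definition}
The \emph{path} $\cP_\alpha$ has one \emph{edge} $v(x)$, placed at $x$ and labelled $e$ or $h$, for each copy of $e_x$ or $h_x$ in $\alpha$. If $[\alpha]=[\beta]$, the \emph{region} $\cR_{\alpha,\beta}$ is the pair $(\cP_\alpha,\cP_\beta)$. The edges of $\cP_\alpha$ are \emph{positive} and those of $\cP_\beta$ are \emph{negative}. The \emph{slice class} $\sigma(x)\in\bZ^2$ is the sum of the negative edges placed to the left of $x$, minus the sum of the positive ones.

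An edge is \emph{loose} if it is positive and convex, or negative and concave. Otherwise it is \emph{tight}. It is \emph{free} if it is loose and labelled $e$, or tight and labelled $h$. Otherwise it is \emph{fixed}.
\end{definition}

Since $\sigma$ jumps only in the direction of $\bar R$, the function $p:=\bar R\times\sigma$ is continuous, and the integer $v\times\sigma$ is unambiguous at each edge.

\begin{definition}
The \emph{support} of a region consists of the positions of its edges and the points where $\sigma\ne0$. If $\max\supp\cR_1\le\min\supp\cR_2$, the \emph{concatenation} $\cR_1\cR_2$ is the region having the edges of both. A region is:
\begin{enumerate}[(a)]
\item \emph{trivial} if its two paths agree, and \emph{local} if they agree up to labels;
\item \emph{indecomposable} if it is not a concatenation of two non-empty regions;
\item \emph{$a$-positive} if $p\ge0$;
\item \emph{almost minimally decorated} if exactly one edge is free.
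\end{enumerate}
A non-local indecomposable region is \emph{minimally positive} if every non-zero $\sigma(x)$ is primitive, $v\times\sigma=0$ at each loose edge, and $v\times\sigma=1$ at each tight edge.
\end{definition}

We apply these words to ends of curves as well, an end of multiplicity $m$ counting as $m$ edges. A curve with ends on the unperturbed tori has an unlabelled region.

\topic{Attribution.} Positivity of slices and the area identity (Lemma \ref{lem:flux}) come from \cite{pfh,t3}. The index formula, the notion of looseness, the placement of the perturbed orbits and the final comparison of angles in Proposition \ref{prop:limit} come from \cite{choi}. We reprove what we use of these. Cascades are treated as trees in \cite{yao2}, and the zero count in Lemma \ref{lem:curve} is that of \cite{hwz2}. Making a surface holomorphic and following its deformations is a standard technique for finite energy foliations \cite{hwzf,wfol}; our contribution is to see that it produces all the curves needed here.

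\section{Preliminaries}\label{section:prelim}

\subsection{Review of embedded contact homology}\label{section:ech}

We follow \cite[\S 3]{bn}. Let $s$ be the first coordinate on $X=\bR\times Y$. An almost complex structure is \emph{admissible} if it is $\bR$-invariant, takes $\partial_s$ to the Reeb field, and rotates the contact planes $\xi$ positively.

\topic{Generators and differential.} An orbit set is a finite set of embedded Reeb orbits with positive multiplicities. It is \emph{admissible} if its hyperbolic orbits have multiplicity one. The coefficient $\langle\partial\alpha,\beta\rangle$ counts, mod 2 and up to translation, the set $\cM_1(\alpha,\beta)$ of holomorphic currents from $\alpha$ to $\beta$ with ECH index $I=1$.

\topic{Indices.} For a trivialization $\tau$ of $\xi$,
\[ I=c_\tau+Q_\tau+CZ^I_\tau,\qquad \ind=-\chi+2c_\tau+\sum_{+}CZ_\tau-\sum_{-}CZ_\tau .\]
The last two sums run over the positive and the negative ends. The term $CZ^I_\tau$ adds $CZ_\tau(\gamma)+\dots+CZ_\tau(\gamma^m)$ for each $(\gamma,m)\in\alpha$ and subtracts the same expression for $\beta$. For two surfaces $S,S'$ in the given class, disjoint near infinity,
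\begin{equation}\label{eq:link}
S\cdot S'=Q_\tau+\lk_\tau(S,S'),
\end{equation}
where $\lk_\tau$ is the linking number of their braids at the positive ends minus that at the negative ends \cite[\S 2]{ir}.

\topic{Index one currents.} For generic $J$, every element of $\cM_1(\alpha,\beta)$ is a union of trivial cylinders and one irreducible embedded curve $C$ with $I(C)=\ind(C)=1$. The ends of $C$ obey the partition conditions. For the orbits below, whose rotation angles are small, these say:
\begin{quote}
(P)\quad All loose ends and all free ends are simple, and each torus carries at most one fixed tight end.
\end{quote}

\subsection{Morse-Bott theory}\label{section:mb}

Let $\bar Q=(-a_2,a_1)$, so that $\bar R\times\bar Q=1$. The frame $(\partial_x,\bar Q)$ trivializes $\xi$ globally. We take it as $\tau$, so $c_\tau=0$. Define $\bar J$ by $\bar J\partial_s=\bar R$ and $\bar J\partial_x=\bar Q$. With
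\[ \mu:=\bar R_1dt_2-\bar R_2dt_1,\qquad \omega:=dx+i\mu, \]
the $(1,0)$-forms of $\bar J$ are spanned by $ds+i\blambda$ and $\omega$. Moreover $\blambda\wedge\mu=dt_1\wedge dt_2$, and $d\blambda$ is a positive multiple of $dx\wedge\mu$.

\topic{Perturbation.} Index the orbits at a rational $x$ by their \emph{angle}
\[ \theta=t\times v+v_1v_2/2\in\bR/\bZ,\qquad v=v(x).\]
Fix $0<\theta_h<1/5$, and put $N=L/\min\cA$ and $\epsilon=\theta_h/N$. We may assume $N>1$, since otherwise there are no orbits to consider. For each torus of action less than $L$, choose a Morse function $f_x(\theta)$ with two critical points, placed as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c}
 & maximum & minimum & $CZ_\tau(e_x^m)$ & $CZ_\tau(h_x^m)$\\ \hline
convex & $e_x$ at $-\epsilon$ & $h_x$ at $\theta_h$ & $1$ & $0$\\
concave & $h_x$ at $-\theta_h$ & $e_x$ at $\epsilon$ & $-1$ & $0$
\end{tabular}
\end{center}
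Extend these functions to a function $\tilde f$ on $Y$, supported near the tori and independent of $x$ close to them, and set $\lambda=(1+\eta\tilde f)\blambda$. For small $\eta>0$, the embedded orbits of action less than $L$ are the $e_x$ and $h_x$, and their indices for $m\le N$ are as in the table \cite{mb}.

Call an end \emph{pinned} if it is positive and at the minimum of $f_x$, or negative and at the maximum. By the table, an end at an orbit of $\lambda$ is pinned exactly when it is fixed.

Let $J_\eta$ be the $\lambda$-admissible structure that agrees with $\bar J$ on $\xi$. In Theorem \ref{thm:main}, $\eta$ is sufficiently small and $J$ is generic and sufficiently close to $J_\eta$.

\topic{Cascades.} A \emph{cascade} is a finite sequence of levels, each a $\bar J$-holomorphic curve that may be nodal or disconnected. The negative ends of one level are matched with the positive ends of the next. Matched ends lie on the same torus, have the same multiplicity, and are joined by a downward flow line of $f_x$, possibly constant or broken. Flow lines likewise join the outermost ends to critical points, which are the ends of the cascade.

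\begin{thm}[Morse-Bott correspondence]\label{thm:mb}
Let $\eta_j\to0$, and let $J_j$ be admissible and sufficiently close to $J_{\eta_j}$.
\begin{enumerate}[(a)]
\item A sequence of connected $J_j$-curves with given genus and given ends, of action less than $L$, has a subsequence converging to a cascade with that arithmetic genus and those ends.
\item Consider a cascade of one of the following two kinds.
\begin{enumerate}[(i)]
\item A flow line of simple orbits from the maximum to the minimum of some $f_x$.
\item One somewhere injective curve $V$, together with the flow lines at its ends. Each end of $V$ is pinned or at a non-critical angle, and $V$ is regular of index one when its pinned ends are constrained.
\end{enumerate}
This cascade is the limit of a sequence of regular $J_j$-curves, and any two sequences converging to it agree up to translation for large $j$.
\end{enumerate}
\end{thm}

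This is due to Bourgeois \cite{mb}. For (a) see also \cite[Theorem 11.4]{behwz}, and for detailed proofs in dimension three see \cite{yao} and the appendix of \cite{cgh}. The sources work with $J_\eta$ itself. The statement passes to a small neighbourhood of $J_\eta$, depending on $\eta$, by SFT compactness and the implicit function theorem. We also use SFT compactness for a fixed tame almost complex structure with cylindrical Morse-Bott ends \cite[\S 10]{behwz}, \cite{cm}. Its limits are buildings, which we regard as cascades with constant flow lines.

\topic{Ends.} Near the $m$-fold cover of the orbit through $(x_0,t_0)$, write
\[ t=t_0+r\bar R(x_0)+y\bar Q(x_0),\qquad r\in\bR/m\cA\bZ,\qquad \zeta=x-x_0+iy .\]
A graph $\zeta(s,r)$ is $\bar J$-holomorphic when $(ds+i\blambda)\wedge\omega$ vanishes on it. This equation has the form
\begin{equation}\label{eq:graph}
\zeta_s+i\zeta_r+\kappa\operatorname{Re}\zeta=q(\zeta,d\zeta),
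\end{equation}
where $\kappa=\kappa(x_0)$ and $q$ is smooth and vanishes to second order at $0$. The linear equation has the solutions
\begin{equation}\label{eq:mode}
e^{\nu s}\Big(\cos(kr+c)+\frac{ik}{\nu}\sin(kr+c)\Big),\qquad k=\frac{2\pi w}{m\cA},\quad \nu(\nu+\kappa)=k^2,
\end{equation}
with $w\in\bZ_{\ge0}$ and $\nu\ne0$. By the asymptotic formula \cite{hwz4,mb}, each end of a curve that does not cover a trivial cylinder is such a graph, and $\zeta$ is a non-zero multiple of some \eqref{eq:mode} up to an error $o(e^{\nu s})$ in $C^1$. Here $\nu<0$ at a positive end and $\nu>0$ at a negative end. So the loop $r\mapsto\zeta$ winds $-w$ times at a positive end and $w$ times at a negative end.

If $w=0$ then $\nu=-\kappa$, so the end is loose. Hence \emph{at a tight end, $w\ge1$ and $x-x_0$ takes both signs.}

\topic{Automatic transversality.} Consider an immersed punctured sphere in a four-dimensional cobordism, with some of its Morse-Bott ends constrained to given orbits. In the index formula, a constrained end counts as a fixed end and an unconstrained end counts as a free end. Let $\Gamma_0$ be the number of ends with even index, and set $2c_N=\ind-2+\Gamma_0$. If $\ind>c_N$, the curve is regular. If $c_N=0$, a non-zero element of the kernel of its normal Cauchy-Riemann operator vanishes nowhere. See \cite[Theorem 1 and \S 2]{wendl}.

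\section{Proof of the main theorem}

For a region or a curve, let $n$ be the number of tight edges and $F$ the number of free edges, and put
\[ Q:=\sum_{\text{edges}}v\times\sigma .\]
This is twice the signed area between the two paths. It is therefore additive: $Q(\cR_{\alpha,\gamma})=Q(\cR_{\alpha,\beta})+Q(\cR_{\beta,\gamma})$. For a curve, let $g$ be the genus and $\ell$ the number of loose ends.

\begin{prop}\label{prop:index}
We have $Q_\tau=Q$ and
\begin{equation}\label{eq:ind}
I=Q-n+F,\qquad \ind=2g-2+\ell+\#\{\text{free ends}\}.
\end{equation}
Adding an orbit at $x$ to both $\alpha$ and $\beta$ increases both $Q$ and $I$ by $2\,v(x)\times\sigma(x)$.
\end{prop}

\begin{proof}
Represent the class by vertical cylinders over $\alpha$ and $\beta$, joined by a 2-chain in one level of $s$. Take a second copy, with its chain at a lower level, and shift it slightly in $x$. The linking term in \eqref{eq:link} vanishes. The first chain meets the shifted cylinders over $\alpha$, and the second chain meets the cylinders over $\beta$. A cylinder at $x$ contributes $v(x)\times\sigma(x)$, so $Q_\tau=Q$.

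By the table, a loose edge contributes $1$ or $0$ to $CZ^I_\tau$, and a tight edge contributes $0$ or $-1$, according as it is free or fixed. This gives $CZ^I_\tau=F-n$. The same values give the formula for $\ind$. Finally, a common orbit leaves $\sigma$ unchanged and adds two edges, exactly one of them tight and exactly one free.
\end{proof}

\subsection{Positivity}

\begin{lem}\label{lem:zero}
Suppose that a region is $a$-positive and $p(x_0)=0$. Let $d_\pm\ge0$ be the divisibilities of $\sigma$ just to the right and left of $x_0$, the divisibility of $0$ being $0$. Then at $x_0$ the loose edges outnumber the tight edges by $d_-+d_+$. In particular, if $\sigma\not\equiv0$, there is a loose edge at each endpoint of the smallest closed interval outside which $\sigma$ vanishes.
\end{lem}

\begin{proof}
If $x_0$ is not rational, it carries no edge and $\sigma=0$ nearby. Otherwise $\sigma=b_\pm v$ on the two sides, where $v=v(x_0)$. Let $c$ be the sign of $\kappa(x_0)$. Near $x_0$, the sign of $\bar R(x)\times v$ is that of $-c(x-x_0)$. So $p\ge0$ gives $b_-=cd_-$ and $b_+=-cd_+$. A loose edge changes $\sigma$ by $-cv$ and a tight edge changes it by $cv$.
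\end{proof}

Let $\cF$ be the foliation of $X$ spanned by $\partial_s$ and $\bar R$, so that $T\cF=\ker\omega$. Call an almost complex structure \emph{foliated} if it equals $\bar J+B$, where $B:TX\to T\cF$ is $\bar J$-antilinear, compactly supported, and zero on $T\cF$. For such a structure, $\omega$ is still of type $(1,0)$ and the leaves of $\cF$ are unchanged as holomorphic curves. It is tamed by $d(e^{\delta s}\blambda)$ for small $\delta>0$, so SFT compactness applies. An irreducible curve is \emph{nontrivial} if it is neither constant nor a cover of a trivial cylinder.

\begin{lem}\label{lem:curve}
Let $V$ be a nontrivial irreducible curve for a foliated structure, and let $[x_-,x_+]$ be the closure of $x(V)$.
\begin{enumerate}[(a)]
\item We have $x_-<x_+$, with $p>0$ almost everywhere on $[x_-,x_+]$ and $\sigma=0$ outside. There is a loose end at each of $x_\pm$, and every tight end lies in $(x_-,x_+)$.
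\item If $V$ has only two loose ends, then $p>0$ on $(x_-,x_+)$. Hence $Q(V)\ge n(V)$.
\item If $V$ also has genus zero, then it is immersed, with $w=0$ at the loose ends and $w=1$ at the tight ends.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $x$ were constant on $V$, the $(1,0)$-form $\omega|_V$ would vanish and $V$ would lie in a leaf, making it trivial. Take a regular value of $x$ carrying no ends. Orient the slice of $V$ there as the boundary of the part to its left. Its class is $\sigma(x)$, and $\mu$ is positive along it. So $p(x)=\int_{\text{slice}}\mu$ is positive if the slice is non-empty, and $\sigma(x)=0$ if it is empty. Lemma \ref{lem:zero} gives the loose ends. Near a tight end at $x_0$, the function $x-x_0$ takes both signs.

(b) By (a) and Lemma \ref{lem:zero}, an interior zero of $p$ would carry a third loose end. So each tight edge contributes a positive integer to $Q$.

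(c) On $V$ we have $|d\omega|\le C|dx|\le C|\omega|$ locally. By the similarity principle, the zeros of $\omega|_V$ are isolated and have positive order. At an end, $\omega(\partial_s)$ is asymptotic to $\nu\zeta$, so $\omega|_V$ has order $w-1$ at the puncture. On a sphere the orders sum to $-2$. The two loose ends contribute at least $-1$ each and the tight ends at least $0$. Thus equality holds at every end and $\omega|_V$ has no zeros.
\end{proof}

The argument for (a) also works for any admissible $J$ at values of $x$ near which $\lambda=\blambda$. Since $\sigma=0$ near $0$ and $1$, all our curves stay away from $\partial Y$.

\subsection{Indecomposability}

\begin{definition}
A region is a \emph{strip} if there are $x_-<x_+$ such that:
\begin{enumerate}[(i)]
\item each of $x_\pm$ carries exactly one edge, and this edge is loose;
\item every other edge lies in $(x_-,x_+)$, is tight, and has $v\times\sigma=1$;
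\item $p>0$ on $(x_-,x_+)$;
\item exactly one edge is free.
\end{enumerate}
\end{definition}

A strip has $Q=n$, so $I=1$.

\begin{lem}\label{lem:strip}
The regions $\cR'$ of Theorem \ref{thm:main} are exactly the strips.
\end{lem}

\begin{proof}
A strip is non-local, $a$-positive and almost minimally decorated. Each non-zero value of $\sigma$ occurs next to an edge, so it is primitive by (i) or (ii). If a region splits as a concatenation at $x_0$, then $p(x_0)=0$. For a strip this forces $x_0\notin(x_-,x_+)$. One of the two factors then has at most one edge, so it is empty. Thus a strip is indecomposable and minimally positive.

Conversely, let $x_\pm$ be the extreme positions of the edges of $\cR'$. They are distinct because $\cR'$ is non-local. Minimal positivity allows no tight edge at a zero of $p$, so by Lemma \ref{lem:zero} each zero carries exactly $d_-+d_+$ edges, all loose. At a zero in $(x_-,x_+)$, we could decompose $\cR'$ by giving $d_-$ of these edges to the left part and $d_+$ to the right part. This proves (iii), and (ii) follows from minimal positivity. Primitivity of $\sigma$ gives (i).
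\end{proof}

\subsection{A Morse-Bott argument}

Cut a cascade or building into \emph{pieces} as follows. A \emph{main piece} is a connected component of a level that contains a nontrivial irreducible curve. What remains consists of flow lines and covers of trivial cylinders, possibly with nodes and constant components. Its connected components are the \emph{connectors}. A connector lies over one torus and has equally many positive and negative edges, so it has a loose end.

\begin{lem}\label{lem:tree}
In a limit of spheres with $\ell$ loose ends, the pieces $P$ form a tree and
\[ \ell-1=\sum_P(\ell(P)-1). \]
A connector contributes at least $0$. A main piece contributes at least $1$, with equality only if it is a smooth sphere.
\end{lem}

\begin{proof}
The pieces form a tree because the genus is zero. There is one matching of ends fewer than there are pieces, and each matching pairs a loose end with a tight end. This gives the formula. A nontrivial component has at least two loose ends by Lemma \ref{lem:curve}, and a cover of a trivial cylinder has at least one. So a main piece with two loose ends has only one non-constant component. By stability it has no constant ones.
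\end{proof}

\begin{lem}\label{lem:flux}
Let $V$ be a $\bar J$-holomorphic curve whose ends have multiplicities $m$ and angles $\theta$. Then
\[ \Theta(V):=\sum_+m\theta-\sum_-m\theta=0\in\bR/\bZ .\]
\end{lem}

\begin{proof}
The orbit of class $v$ through $t$ is homologous in $T^2$ to a combination of the two coordinate circles. A chain between them is made of a parallelogram and a triangle, and its area mod 1 is $t\times v+v_1v_2/2$, up to a universal sign. The coordinate circles cancel when we sum over the ends, so $\Theta(V)=\pm\int_Vdt_1\wedge dt_2$. The real part of $(ds+i\blambda)\wedge\omega|_V=0$ says that
\begin{equation}\label{eq:area}
dt_1\wedge dt_2=ds\wedge dx=-d(x\,ds)\quad\text{on }V.
\end{equation}
This integrates to zero over any compact subsurface whose boundary circles lie in level sets of $s$ or of $x$.
\end{proof}

By the table, \emph{a pinned loose edge contributes $\theta_h$ to $\Theta$, and a pinned tight edge contributes $\epsilon$.} Action decreases down a cascade. So each main piece, and the cascade as a whole, has at most $N$ edges of each sign. The pinned tight edges of any one of them therefore contribute less than $2\theta_h$.

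\begin{prop}\label{prop:limit}
In the setting of Theorem \ref{thm:mb}, let $C_j$ be irreducible $J_j$-curves from $\alpha'$ to $\beta'$ that satisfy (P) and have $I=\ind=1$. Then one of the following holds.
\begin{enumerate}[(a)]
\item The $C_j$ are simple cylinders from the maximum to the minimum of one $f_x$.
\item The region $\cR_{\alpha',\beta'}$ is a strip. A subsequence converges to a single $\bar J$-holomorphic sphere, together with a flow line at the free end. The sphere has the same ends as $C_j$, except for the angle of the free end.
\end{enumerate}
\end{prop}

\begin{proof}
The ends of $C_j$ are determined by (P), and its genus by \eqref{eq:ind}. Pass to a limit cascade $C$. By (P), the number of free ends is $F$.

\step{1.} Suppose $C$ has no main piece. Then it lies over one torus, so $Q=0$ and $\ell=n\ge1$. Now $I=1$ gives $F=n+1$, and $\ind=1$ gives $g+n=1$. So $g=0$, $n=1$ and $F=2$, which is (a).

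From now on suppose there is a main piece. The slice class of $C$ is the sum of those of its nontrivial components. By Lemma \ref{lem:curve} it is $a$-positive and not identically zero, so $\ell\ge2$ by Lemma \ref{lem:zero}. Since $2g+\ell+F=3$, we have $g=0$ and $(\ell,F)=(2,1)$ or $(3,0)$. We use three observations.
\begin{enumerate}[(i)]
\item If a monotone path in a connector joins an end of a main piece to a fixed end of $C$, then that end of the main piece is pinned. Indeed, $f_x$ cannot increase along a descending path.
\item A main piece with at most three loose edges cannot have all its ends pinned. Otherwise $\Theta$ would lie in $(0,5\theta_h)\subset(0,1)$, contrary to Lemma \ref{lem:flux}.
\item Suppose a connector has only one loose end. Then every tight end of the connector is joined to it by a monotone path. If this loose end is an end of $C$, it is simple by (P), so the connector is a simple cylinder.
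\end{enumerate}

\step{2.} Let $(\ell,F)=(2,1)$. By Lemma \ref{lem:tree}, there is one main piece $V$. It is a smooth sphere with two loose ends, and each connector has one loose end. By (iii), the loose ends of $V$ are simple.

Suppose some connector branches. By (iii), it joins a tight end of $V$ to at least two tight ends of $C$. By (P), these are the free end and a fixed end. Then (i) pins every end of $V$, contradicting (ii).

So no connector branches, and $V$ has the same ends as $C$, the fixed ones being pinned by (i). Lemma \ref{lem:curve} and $1=I=Q-n+1$ now show that the region is a strip. This is (b).

\step{3.} Let $(\ell,F)=(3,0)$, so that all ends of $C$ are fixed. We derive a contradiction. If there is only one main piece, each connector meets it once, so (i) pins all its ends. It has at most three loose edges, since these connectors preserve total multiplicity. This contradicts (ii).

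By Lemma \ref{lem:tree}, there are thus two main pieces $V$ and $V'$, each with two loose ends, and each connector has one loose end. Let $K$ be the connector between them. By (iii), the loose end of $K$ is not an end of $C$. So it is matched with a tight end of one main piece, say $V$, and a tight end of $K$ is matched with a loose end of $V'$. All the other ends of $V$ and $V'$ are pinned, and the loose ones among them are simple. A third end of $K$ would be a fixed end of $C$. It would pin the last end of $V$, contradicting (ii). So $K$ is a cylinder, of some multiplicity $m$.

We have $n(V)+n(V')=n(C)+m$. The region of $C$ is obtained by adding trivial cylinders to $V$ and to $V'$ and stacking the results. By additivity of $Q$, Proposition \ref{prop:index} and Lemma \ref{lem:curve}(b),
\[ 1=Q(C)-n(C)\ge Q(V)+Q(V')-n(C)\ge m .\]
Hence $m=1$.

Let $A$ and $A'$ be the contributions to $\Theta$ of the pinned ends of the upper and the lower main piece. Both are at least $\theta_h$, and $A+A'=3\theta_h+n(C)\epsilon<1$. By Lemma \ref{lem:flux}, $K$ descends from the angle $A$ to the angle $1-A'$, and
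\[ \theta_h\le A<1-A'\le1-\theta_h .\]
But $f_x$ is strictly increasing on $[\theta_h,1-\theta_h]$ in both rows of the table. This is the contradiction.
\end{proof}

\subsection{Existence and uniqueness}

Fix a strip and ignore its labels. Group the tight edges at each position into ends in any way, and assign distinct orbits to these ends. For a foliated structure $J'$, let $\cN(J')$ be the space of $J'$-holomorphic spheres with these tight ends, and with simple loose ends at $x_\pm$ whose angles are arbitrary.

\begin{prop}\label{prop:exist}
The angle of the end at $x_-$ defines a bijection $\cN(\bar J)/\bR\to\bR/\bZ$. Each curve in $\cN(\bar J)$ is regular of index one when all but any one of its ends are constrained.
\end{prop}

\begin{proof}
\step{1 (Regularity).} The curves in $\cN(J')$ are immersed by Lemma \ref{lem:curve}(c). They have $\ind=2$ and $\Gamma_0=0$, so $c_N=0$. Hence $\cN(J')$ is a surface, and its tangent vectors are nowhere vanishing normal fields. Evaluation at a point of a curve is then an isomorphism from the tangent plane of $\cN(J')$ to the normal plane. So the curves in $\cN(J')$ sweep out an open subset of $X$.

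Now take $J'=\bar J$ and constrain the end at $x_-$ too. Then $\ind=\Gamma_0=1$ and $c_N=0$, so the curve is again regular. Thus, on the space of spheres with no constraints, taken modulo translation, the angles of all ends except the one at $x_+$ are local coordinates. By Lemma \ref{lem:flux}, the full set of angles satisfies a linear relation in which no coefficient vanishes. So we may omit any other angle instead. This proves the second assertion, and shows that the map in the first assertion is open.

\step{2 (Compactness).} Take an SFT limit of a sequence in $\cN(J')$. It has a main piece because $\sigma\not\equiv0$. By Lemma \ref{lem:tree} this piece is unique and is a smooth sphere. Each connector meets it once and lies over a single orbit. The prescribed ends lie on distinct orbits, so each connector is an unbranched cylinder, and the main piece has the prescribed ends.

If this piece lies in the middle level, the subsequence converges in $\cN(J')$. Otherwise the piece is an element of $\cN(\bar J)$. The same argument shows that $\cN(\bar J)/\bR$ is compact.

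\step{3 (Drawing a curve).} We construct a foliated $J'$ with $\cN(J')\ne\emptyset$, starting with $\bar J$-holomorphic half-cylinders at the ends.

At a loose end at $x_0$ of class $v$, take a straight loop $\rho\subset T^2$ of class $v$. Since $\bar Jv=-\blambda(v)\partial_s-\mu(v)\partial_x$, the surface $\{(s(x),x)\}\times\rho$ is holomorphic if $s'=\blambda(v)/\mu(v)$. We use it for $x\in(x_-,x_+)$ close to $x_0$. There $s\sim-\kappa^{-1}\log|x-x_0|$, so the end is loose.

At a tight end, let $\zeta_0$ be a decaying solution \eqref{eq:mode} with $w=1$. Choose $\delta\in(|\nu|,2|\nu|)$ different from the absolute values of all the exponents in \eqref{eq:mode}. On the half-cylinder, the left side of \eqref{eq:graph} has a bounded right inverse on Sobolev spaces with weight $e^{\delta|s|}$. Since $q$ is quadratic, the contraction principle gives a solution $\zeta=c_0\zeta_0+O(e^{-\delta|s|})$ for small $c_0>0$. Far out, $(s,r)\mapsto\zeta$ is an orientation-preserving diffeomorphism onto a punctured neighbourhood of $0$.

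Next we join the projections of these half-cylinders by an embedded planar surface in $Y$ on which $dx\wedge\mu>0$. Let $x_0$ carry tight ends. Choose oriented integral coordinates on $T^2$ with $v(x_0)=(1,0)$. Since $v\times\sigma=1$, we have $\sigma=(b_\pm,1)$ on the two sides of $x_0$. Each half-cylinder at $x_0$ projects to a graph $t_1=u(x,t_2)$ over a punctured disc in the $(x,t_2)$-annulus. The circle-valued function $u$ winds $-m$ times around a positive puncture of multiplicity $m$, and $m$ times around a negative one. These numbers sum to $b_+-b_-$. So, after shrinking the discs, $u$ extends over the punctured annulus with degree $b_\pm$ in $t_2$ on the two sides. On its graph, $dx\wedge\mu>0$ means
\begin{equation}\label{eq:transverse}
\bar R_1(x)-\bar R_2(x)\,\partial u/\partial t_2>0 .
\end{equation}
This holds near the punctures, where the surface is holomorphic. Away from them $\partial u/\partial t_2$ is bounded, while $\bar R_2(x_0)=0<\bar R_1(x_0)$. So \eqref{eq:transverse} holds for all $x$ close enough to $x_0$. For $u=b_\pm t_2$, it is just the inequality $p>0$. As \eqref{eq:transverse} is convex in $u$, we can interpolate to $u=b_\pm t_2$ on each side of $x_0$ while preserving it.

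Over the remaining intervals of $x$, join the parts already built by families of straight loops of class $\sigma(x)$. These are embedded because $\sigma$ is primitive, and $dx\wedge\mu>0$ because $p>0$. Lift the resulting surface to $X$ by any function $s$ that agrees with the given one near the ends. We obtain a properly embedded punctured sphere $S$ that is transverse to $\cF$ and is $\bar J$-holomorphic outside a compact set.

In the splitting $TX=\xi\oplus T\cF$, the tangent plane of $S$ is the graph of a linear map $G:\xi\to T\cF$. Along $S$, set $B=G\bar J-\bar JG$ on $\xi$ and $B=0$ on $T\cF$. This is antilinear and vanishes where $S$ is holomorphic, so it extends to $X$ with the same properties and with compact support. For $J'=\bar J+B$ and $z\in\xi$,
\[ J'(z+Gz)=\bar Jz+G\bar Jz .\]
Hence $S\in\cN(J')$.

\step{4 (Sliding).} Choose $x'\in(x_-,x_+)$ carrying no end. The curves in $\cN(J')$ cover a non-empty subset of $\bR\times\{x'\}\times T^2$, which is open by Step 1. If $\cN(J')$ were compact, this subset would be compact too. That is impossible in a connected non-compact space. So $\cN(J')$ is not compact, and Step 2 gives $\cN(\bar J)\ne\emptyset$. The map $\cN(\bar J)/\bR\to\bR/\bZ$ is open and its domain is compact and non-empty, so it is onto.

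\step{5 (Uniqueness).} Suppose $V,V'\in\cN(\bar J)$ have the same angle at $x_-$ and are not translates of one another. By Lemma \ref{lem:flux} they have the same angle at $x_+$. Let $V'_c$ be the translate of $V'$ by $c$.

By Lemma \ref{lem:curve}(c), corresponding ends of $V$ and $V'_c$ have leading terms \eqref{eq:mode} with the same $w$ and $\nu$. For all but finitely many $c$ these terms differ, however the $m$ sheets are matched. Their difference is then a non-zero solution of the same form. So each end contributes $-mw$ to $\lk_\tau$, and \eqref{eq:link} gives
\[ V\cdot V'_c=Q-n=0 .\]
Intersections of distinct holomorphic curves are positive and persist under small translations. Hence $V$ is disjoint from $V'_c$ for every $c$.

Now take $x'$ slightly larger than $x_-$. The end of $V$ at $x_-$ has $w=0$, so its slice at $x'$ projects to a graph $y=y_V(r)$ over the limiting orbit. Integrating \eqref{eq:area} over the part of the end where $x\le x'$ gives $\int y_V\,dr=0$. The same holds for $V'$, so the two graphs meet. Thus $V$ meets some $V'_c$, a contradiction.
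\end{proof}

\subsection{The moduli count}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For orbit sets $\alpha'$ and $\beta'$ of action less than $L$, count the irreducible $J$-curves from $\alpha'$ to $\beta'$ that satisfy (P) and have $I=\ind=1$, up to translation. We claim that for small $\eta$ the number is
\begin{itemize}
\item two, if $\alpha'$ and $\beta'$ are the simple orbits at the maximum and the minimum of one $f_x$;
\item one, if $\cR_{\alpha',\beta'}$ is a strip;
\item zero, otherwise.
\end{itemize}
There are finitely many pairs, so it suffices to check this for one pair along an arbitrary sequence $\eta_j\to0$. The third case is Proposition \ref{prop:limit}. In the first case the only possible limits are the two flow lines of $f_x$, and Theorem \ref{thm:mb} gives one curve for each.

In the second case, consider a sphere as in Proposition \ref{prop:limit}(b). Its ends are determined by (P), and its fixed ends are pinned. Let $A$ be their contribution to $\Theta$. The free end is simple, so Lemma \ref{lem:flux} places it at angle $-A$ if it is positive and at $A$ if it is negative. We have $\theta_h\le A<4\theta_h$, and $A\ge2\theta_h$ if the free end is tight. By the table, this angle is not critical. In particular all the ends lie on distinct orbits, and a unique flow line joins the free end to the required critical point.

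Apply Proposition \ref{prop:exist} with these tight ends and this angle at $x_-$. The angle at $x_+$ is then the required one, by Lemma \ref{lem:flux}. So there is exactly one such sphere up to translation, and it is regular. It is somewhere injective because it has a simple end. By Proposition \ref{prop:limit} and Theorem \ref{thm:mb}, there is exactly one $J_j$-curve for large $j$. This proves the claim.

By \S\ref{section:ech}, an element of $\cM_1(\alpha,\beta)$ consists of one of the curves just counted and trivial cylinders over an orbit set $\gamma$, where $\alpha=\alpha'\gamma$ and $\beta=\beta'\gamma$. Conversely, every such union lies in $\cM_1(\alpha,\beta)$ if $I(\alpha,\beta)=1$. In the two non-zero cases, $\alpha'$ and $\beta'$ share no orbit, so $(\alpha',\beta',\gamma)$ is determined by $(\alpha,\beta)$. Therefore $\langle\partial\alpha,\beta\rangle=1$ exactly when $\cR_{\alpha',\beta'}$ is a strip and $I(\alpha,\beta)=1$.

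For a strip, Proposition \ref{prop:index} shows that $I(\alpha,\beta)=1$ exactly when $\gamma$ has no orbit in $(x_-,x_+)$. This says that $\cR_{\alpha,\beta}=\cT_1\cR_{\alpha',\beta'}\cT_2$ with $\cT_1$ and $\cT_2$ trivial. Lemma \ref{lem:strip} completes the proof.
\end{proof}

\end{document}
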